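\documentclass[twoside,reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb,a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Borg-Levinson theorems with incomplete and local data]{Borg-Levinson theorems for higher order elliptic operators with incomplete and local data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a bounded potential added to an arbitrary elliptic operator with real constant coefficients is determined by any subset of density one of the boundary spectral data. For perturbations of the polyharmonic operator on a compact Riemannian manifold, we show that the spectral data on an arbitrarily small open part of the boundary determine the manifold, the metric and the lower order terms.
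\end{abstract}

\maketitle

\section{Introduction}

The recovery of a potential on an interval from spectral data goes back to Borg \cite{Borg} and Levinson \cite{Lev}. On a bounded domain in $\R^n$, $n\ge2$, Nachman, Sylvester and Uhlmann \cite{NSU} and Novikov \cite{Nov} proved that $q$ is determined by the Dirichlet eigenvalues of $-\Delta+q$ and the normal derivatives of the normalized eigenfunctions. Isozaki \cite{Iso} found that finitely many of these data may be discarded. Later works treat unbounded potentials and data which agree only asymptotically, see \cite{CS,MM,Poh}.

Operators of higher order were studied by Krupchyk and P\"aiv\"arinta \cite{KP}. They proved uniqueness for $P+q$, where $P$ is elliptic with constant coefficients, from the complete data and under two assumptions, (A1) and (A2), on the complex zeros of the symbol of $P-\lambda$. For $P=(-\Delta)^m$ they allowed finitely many data to be missing. Singular and first order perturbations of $\Delta^2$, stability and asymptotic data were considered in \cite{AB,LYZ,Ser}. In all these works on higher order operators, the domain and the leading part are known, and the eigenfunctions are observed on the whole boundary.

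Much more is known in order two. The boundary control method of Belishev and Kurylev \cite{BK}, combined with Tataru's unique continuation theorem \cite{Tat}, recovers a Riemannian manifold and a potential from data on a part of the boundary, see \cite{KKL,KMO}, and see \cite{KK} for finitely many missing data. On closed manifolds, under geometric and observability conditions, Feizmohammadi and Krupchyk \cite{FK} recover a potential from unnormalized interior data, of which a sparse infinite set may be missing. A solution of the anisotropic Calder\'on problem with local data has recently been announced for second order equations in \cite{OAI}. The boundary control method depends on finite speed of propagation, which is not available for operators of higher order.

Our first result concerns an arbitrary elliptic $P$ with real constant coefficients. We show that any set of data of density zero may be discarded, and that neither (A1), (A2) nor a normalization of the eigenfunctions of the second operator is needed. This contains both theorems of \cite{KP}, and to our knowledge it is new even for the Laplacian. As in \cite{Iso}, we use high frequency plane waves, but we test them against individual eigenfunctions and make no use of the Dirichlet--to--Neumann map.

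Our second result is a counterpart of the Belishev--Kurylev theorem for $(-\Delta_g)^m+Q$, with data on an arbitrary open part of the boundary. For $m\ge2$ it seems to be new even for a potential on a Euclidean ball. We study the support of a unitary operator intertwining the two given operators. Its kernel solves an ultrahyperbolic equation, as do the transformation operators of the one-dimensional theory \cite{Mar}. We prove a unique continuation theorem for this kernel. The idea of regularizing by an operator which commutes with the equation is due to Robbiano \cite{Rob} and Tataru \cite{Tat}. Here their Gaussian in time is replaced by a high power of the resolvent, and no analyticity of the coefficients is required. Near the boundary we add a variable to obtain an elliptic equation, in the manner of \cite{JL}.

We state the two theorems in Section 2 and prove them in Sections 3 and 4. Section 5 contains the application to Euclidean domains and an example concerning the amount of missing data.

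\section{Statement of results}

Throughout, $n\ge2$, $m\ge1$ and $D=-i\p$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for $L^2$ norms and inner products.

Let $P=P(D)$ be an elliptic operator of order $2m$ on $\R^n$ with real constant coefficients, whose principal symbol $P_0$ is positive on $\R^n\setminus\{0\}$. Let $\Omega\subset\R^n$ be a bounded domain with smooth boundary and outer unit normal $\nu$, and set
\[
\gamma u=(u,\p_\nu u,\dots,\p_\nu^{m-1}u)|_{\p\Omega},\qquad
\tilde\gamma u=(\p_\nu^m u,\dots,\p_\nu^{2m-1}u)|_{\p\Omega}.
\]
For real $q\in L^\infty(\Omega)$, the operator $P+q$ on $\{u\in H^{2m}(\Omega):\gamma u=0\}$ is self-adjoint and bounded from below, with discrete spectrum, see \cite{Gru}. Eigenvalues are listed in increasing order with multiplicity.

\begin{thm}\label{thm_1}
Let $q_1,q_2\in L^\infty(\Omega)$ be real-valued, and let $\varphi_k$ be an orthonormal basis of Dirichlet eigenfunctions of $P+q_1$, with eigenvalues $\lambda_k$. Let $E\subset\N$ satisfy
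\[
\liminf_{N\to\infty}\frac{\#(E\cap[1,N])}{N}=0.
\]
Assume that for every $k\notin E$, the operator $P+q_2$ has a Dirichlet eigenfunction $u_k$ with eigenvalue $\lambda_k$ such that $\tilde\gamma u_k=\tilde\gamma\varphi_k$. Then $q_1=q_2$.
\end{thm}

We turn to local data. Let $(M_i,g_i)$, $i=1,2$, be smooth compact connected Riemannian manifolds of dimension $n$ with smooth boundary, and denote their interiors by $M_i^\circ$. Let $\Gamma$ be a non-empty open subset of $\p M_1$, identified by a diffeomorphism with an open subset of $\p M_2$. Consider
\[
H_i=(-\Delta_{g_i})^m+Q_i,\qquad \D_i=H^{2m}(M_i)\cap H_0^m(M_i),
\]
where $Q_i$ is a differential operator with $L^\infty$ coefficients, symmetric on $\D_i$, of order at most $r$. We assume that
\begin{equation}\label{eq_order}
r<3m/2,\qquad\text{and}\qquad r=0\ \text{ if }\ m=1.
\end{equation}
In particular $r\le 2m-2$. Then $H_i$ is self-adjoint on $\D_i$ and bounded from below. Let $\varphi_{k,i}$ be an orthonormal basis of eigenfunctions, with eigenvalues $\lambda_{k,i}$. We set $T_iu=(\p_\nu^mu,\dots,\p_\nu^{2m-1}u)|_\Gamma$, the derivatives being taken along the normal geodesics of $g_i$.

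\begin{thm}\label{thm_2}
Let $E\subset\N$ satisfy $\#(E\cap[1,N])=o(N^{1/n})$ as $N\to\infty$, and assume that
\[
\lambda_{k,1}=\lambda_{k,2},\qquad T_1\varphi_{k,1}=T_2\varphi_{k,2},\qquad k\notin E.
\]
Then there is an isometry $\psi:(M_2,g_2)\to(M_1,g_1)$, equal to the identity on $\Gamma$, such that $Q_2(u\circ\psi)=(Q_1u)\circ\psi$ for all $u\in C^\infty(M_1)$.
\end{thm}

There is no geometric assumption on $M_i$ or $\Gamma$. Section 5 shows that $o(N^{1/n})$ cannot be replaced by $O(N^{1/n})$ when $n=2$ and $m=1$.

\begin{rem}
We have not been able to treat an arbitrary $P$ and an arbitrary $\Gamma$ at the same time. The proof of Theorem \ref{thm_2} uses the factorization of the leading part, and the unique continuation property which results from it. We also do not know the largest admissible size of $E$ in Theorem \ref{thm_2} when $n\ge3$ or $m\ge2$.
\end{rem}

For all the operators above, the min-max principle gives
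\begin{equation}\label{eq_weyl}
\lambda_k\ge ck^{2m/n}\quad\text{for large }k,\qquad c>0.
\end{equation}

\section{Proof of Theorem \ref{thm_1}}

The argument runs as follows. If $q_1\ne q_2$, then $q_1-q_2$ has non-zero integrals along some family of parallel chords of $\Omega$. We show that a wave packet travelling along these chords is almost orthogonal to the span of the $\varphi_k$ with $k\notin E$. There are so many such packets that $E$ must have positive lower density.

Let $H=P+q_1$ and $f=q_1-q_2$. For $k\notin E$, the function $w_k=\varphi_k-u_k$ satisfies
\begin{equation}\label{eq_wk}
w_k\in H_0^{2m}(\Omega),\qquad (P+q_2-\lambda_k)w_k=-f\varphi_k .
\end{equation}
In this section $\tau$ is a large parameter and $\kappa=\tau^{2m-1}$.

\begin{prop}\label{prop_window}
There are $\delta_0,\tau_0,C>0$ with the following property. Let $\tau\ge\tau_0$, $\lambda\ge\tau^{2m}/2$ and $0<\delta\le\delta_0$. Let $\Pi$ be the orthogonal projection onto the span $X$ of the $\varphi_k$ with $k\notin E$ and $|\lambda_k-\lambda|\le\delta\kappa$. Then
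\begin{align}
\|\Pi(fv)\|&\le C\kappa^{-1}\|(P-\lambda)v\|+C(\delta+\kappa^{-1})\|v\|, && v\in C^\infty(\overline\Omega),\label{eq_win1}\\
\kappa^{-1}\|\Pi(P-\lambda)v\|&\le C(\delta+\kappa^{-1})\|v\|, && v\in C_0^\infty(\Omega).\label{eq_win2}
\end{align}
\end{prop}

\begin{proof}
The estimate \eqref{eq_win2} holds because $(P-\lambda)v=(H-\lambda)v-q_1v$. To prove \eqref{eq_win1}, we use H\"ormander's inequality \cite{Hor55},
\[
\|(\p_{\xi_j}P)(D)w\|\le C\|(P(D)-\lambda)w\|,\qquad w\in H_0^{2m}(\Omega),
\]
in which $C$ depends only on $\Omega$ and $m$. By ellipticity and Euler's identity, $|P(\xi)-\lambda|+|\nabla P(\xi)|\ge c\kappa$ on $\R^n$. Plancherel's theorem gives
\begin{equation}\label{eq_hor}
\kappa\|w\|\le C\|(P-\lambda)w\|,\qquad w\in H_0^{2m}(\Omega).
\end{equation}
Define a linear map $W$ on the finite dimensional space $X$ by $W\varphi_k=w_k$. By \eqref{eq_wk},
\begin{equation}\label{eq_W}
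(P-\lambda)Wu=-fu-q_2Wu+W(H-\lambda)u,\qquad u\in X.
\end{equation}
Hence \eqref{eq_hor} gives $\kappa\|W\|\le C(1+\|W\|+\delta\kappa\|W\|)$ for the $L^2$ operator norm. Thus $\|W\|\le C/\kappa$ if $\delta_0$ is small and $\tau_0$ is large. Now pair \eqref{eq_W} with $v$. Since $Wu\in H_0^{2m}(\Omega)$, we have $((P-\lambda)Wu,v)=(Wu,(P-\lambda)v)$, and \eqref{eq_win1} follows.
\end{proof}

Set $e_\xi(x)=e^{i\xi\cdot x}$.

\begin{prop}\label{prop_packet}
Assume that $f\ne0$. Then there are $\eta\in\R^n$ and $0\neq g\in L^\infty(\Omega)$ such that
\[
\sum_{k\in E,\ \lambda_k\le2\tau^{2m}}|(e_\xi g,\varphi_k)|^2\to\|g\|^2\qquad\text{as }\tau\to\infty,\ \xi/\tau\to\eta .
\]
\end{prop}

\begin{proof}
Extend $f$ by zero, and choose $\theta\ne0$ orthogonal to a point at which $\hat f$ does not vanish. We write $x=y+t\theta$ with $y\in\theta^\perp$. Then the function $y\mapsto\int f(y+t\theta)\,dt$ is not zero almost everywhere. Let $\eta$ maximize $\theta\cdot\eta$ on $\{P_0=1\}$. After rescaling $\theta$, we have $\nabla P_0(\eta)=\theta$. All limits below are taken as $\tau\to\infty$, $\xi/\tau\to\eta$. For fixed $s\in\R$ and $a\in C^\infty(\overline\Omega)$, Leibniz' formula gives
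\begin{equation}\label{eq_transport}
\kappa^{-1}(P-P(\xi)-s\kappa)(e_\xi a)=e_\xi(D_t-s)a+o(1)\quad\text{in }L^2(\Omega).
\end{equation}

By Sard's theorem, almost every line parallel to $\theta$ is transversal to $\p\Omega$. Over a small ball $B\subset\theta^\perp$ around such a line, $\Omega$ is a finite union of sets
\[
Z=\{y+t\theta:y\in B,\ t_-(y)<t<t_+(y)\}
\]
with disjoint closures, with $t_\pm$ smooth and $\sup t_-<\inf t_+$. We may therefore choose $B$ and $Z$ so that $F(y)=\int_{t_-(y)}^{t_+(y)}f\,dt$ is a non-zero element of $L^\infty(B)$. Take $b\in C_0^\infty(B)$ with $bF\neq0$ and $0\neq\chi\in C_0^\infty(\sup t_-,\inf t_+)$. Set
\[
g=b(y)F(y)\chi(t),\qquad a_s=e^{ist}b(y)1_Z\in C^\infty(\overline\Omega),\qquad \hat\chi(s)=\int e^{-ist}\chi(t)\,dt .
\]
Let $\tilde f\in C_0^\infty(Z)$ satisfy $\|f-\tilde f\|_{L^2(Z)}\le\varepsilon\le1$, and define $\tilde g\in C_0^\infty(Z)$ from $\tilde f$ in the same way as $g$ from $f$. Then $\|g-\tilde g\|\le C\varepsilon$ and $\|D_t\tilde g\|\le C$. Here and below, $C$ is independent of $\varepsilon$, $s$ and $\delta$. For each $y$,
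\[
\int e^{-ist}\big(\tilde g-\hat\chi(s)\tilde fa_s\big)\,dt=0 .
\]
Integrating in $t$, we can thus write
\begin{equation}\label{eq_split}
\tilde g=\hat\chi(s)\tilde fa_s+(D_t-s)A_s,\qquad A_s\in C_0^\infty(Z),\quad\|A_s\|\le C.
\end{equation}

Let $\Pi_s$ be the projection of Proposition \ref{prop_window} for $\lambda=P(\xi)+s\kappa$. Note that $\lambda/\tau^{2m}\to1$. Apply \eqref{eq_win1} to $v=e_\xi a_s$ and \eqref{eq_win2} to $v=e_\xi A_s$. Since $(D_t-s)a_s=0$, we get from \eqref{eq_transport} that
\[
\limsup\|\Pi_s(e_\xi fa_s)\|\le C\delta,\qquad \limsup\|\Pi_s(e_\xi(D_t-s)A_s)\|\le C\delta .
\]
Using \eqref{eq_split} and letting $\varepsilon\to0$, we obtain $\limsup\|\Pi_s(e_\xi g)\|\le C\delta$. Given $s_0\ge1$, cover $[-s_0,s_0]$ by $O(s_0/\delta)$ intervals of length $2\delta$. The squares of the last bounds add up to $O(s_0\delta)$. As $\delta$ is arbitrary,
\[
\sum_{k\notin E,\ |\lambda_k-P(\xi)|\le s_0\kappa}|(e_\xi g,\varphi_k)|^2\to0 .
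\]
On the other hand, $\kappa^{-1}\|(H-P(\xi))(e_\xi\tilde g)\|\to\|D_t\tilde g\|$ by \eqref{eq_transport}. Letting $\varepsilon\to0$ again, we find
\[
\limsup\sum_{|\lambda_k-P(\xi)|>s_0\kappa}|(e_\xi g,\varphi_k)|^2\le C/s_0^2 .
\]
The remaining indices lie in $E$ and eventually satisfy $\lambda_k\le2\tau^{2m}$. Parseval's identity and $s_0\to\infty$ give the claim.
\end{proof}

Suppose now that $q_1\ne q_2$. There is $\varepsilon>0$ such that the sum in Proposition \ref{prop_packet} is at least $\|g\|^2/2$ whenever $\tau$ is large and $|\xi-\tau\eta|\le\varepsilon\tau$. Integrate over this ball, using
\[
\int_{\R^n}|(e_\xi g,\varphi_k)|^2d\xi=(2\pi)^n\|g\overline{\varphi_k}\|^2\le(2\pi)^n\|g\|_{L^\infty}^2 .
\]
We get $\#\{k\in E:\lambda_k\le2\tau^{2m}\}\ge c\tau^n$ for all large $\tau$. By \eqref{eq_weyl}, these indices are at most $C\tau^n$. Hence $E$ has positive lower density. This contradiction proves Theorem \ref{thm_1}.

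\section{Proof of Theorem \ref{thm_2}}

There are three steps. We first recover the missing data, and obtain a unitary operator $U$ which intertwines $H_1$ and $H_2$ and preserves the traces on $\Gamma$. We then prove two unique continuation results for the kernel of $U$. Finally, we deduce from them that $U$ is the pull-back by an isometry.

Adding the same constant to both operators, we may assume that $H_i\ge1$. The parameter $\tau$ is always large, and the threshold may depend on all the functions fixed before it.

\subsection{Resolvent and Carleman estimates}

Set $\|u\|_{k,\tau}=\sum_{l=0}^k\tau^{k-l}\|u\|_{H^l}$. If $B$ is a differential operator of order $l\le2m$ with bounded coefficients and $\phi$ is smooth and real, then
\begin{equation}\label{eq_lower}
\|e^{\tau\phi}Bu\|\le C\tau^{l-2m}\|e^{\tau\phi}u\|_{2m,\tau}.
\end{equation}

\begin{prop}\label{prop_res}
There are constants $C_0,C\ge1$ with the following property. Set
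\[
\mu=(C_0\tau)^{2m},\qquad R_i=\mu(H_i+\mu)^{-1}.
\]
If $\phi\in C^\infty(M_i)$ is real and $|d\phi|\le1$, then
\[
\|e^{\tau\phi}R_iu\|\le2\|e^{\tau\phi}u\|,\qquad
\|e^{\tau\phi}R_iu\|_{2m,\tau}\le C\tau^{2m}\|e^{\tau\phi}u\|
\]
for all $\tau$ above a threshold depending on the $C^{2m}$ norm of $\phi$.
\end{prop}

\begin{proof}
By the spectral theorem, elliptic regularity and interpolation, $(H_i+\mu)^{-1}$ has norm at most $1/\mu$ on $L^2$, and at most $C(C_0\tau)^{l-2m}$ from $L^2$ to $H^l$, $l\le2m$. Multiplication by $e^{\tau\phi}$ preserves $\D_i$, and $e^{\tau\phi}H_ie^{-\tau\phi}=H_i+B$ with
\[
\|Bu\|\le C\sum_{l<2m}\tau^{2m-l}\|u\|_{H^l}.
\]
For large $\tau$, the constant here is independent of $\phi$. Thus $\|B(H_i+\mu)^{-1}\|\le1/2$ if $C_0$ is large. Both estimates follow from
\[
e^{\tau\phi}R_ie^{-\tau\phi}=R_i\big(1+B(H_i+\mu)^{-1}\big)^{-1}.\qedhere
\]
\end{proof}

For $\Lambda\ge1$ let $h_\Lambda(t)=\int_0^t(1+\tanh\Lambda s)\,ds$. Then $0<h_\Lambda'<2$, $h_\Lambda'(0)=1$ and $h_\Lambda''(0)=\Lambda$.

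\begin{prop}\label{prop_carl}
Let $A_1,\dots,A_N$ be second order operators with smooth coefficients near $z_0\in\R^d$. Assume that the principal symbol of each of them at $z_0$ maps $\R^d\setminus\{0\}$ into an open half-plane with $0$ on its boundary. Let $\rho$ be smooth and real, with $\rho(z_0)=0$ and $d\rho(z_0)\ne0$, and let $\Phi=h_\Lambda(\rho)$. For every large $\Lambda$ there are a neighborhood $V$ of $z_0$ and a constant $C$ such that
\[
\|e^{\tau\Phi}u\|_{2N,\tau}\le C\tau^{N/2}\|e^{\tau\Phi}A_1\cdots A_Nu\|
\]
for large $\tau$ and all $u\in H^{2N}$ with compact support in $V$.
\end{prop}

\begin{proof}
Let $N=1$, let $a$ be the principal symbol, and let $\vartheta=d\rho(z_0)$. By \cite[Theorem 8.3.1]{Hor63}, the estimate holds for an elliptic operator provided that
\[
\sum_{j,k}\Phi''_{jk}\,\p_{\zeta_j}a\,\overline{\p_{\zeta_k}a}+\operatorname{Im}\sum_k\p_{z_k}a\,\overline{\p_{\zeta_k}a}>0
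\]
at $z_0$, for all zeros $\zeta\in\R^d+i\vartheta$ of $a(z_0,\cdot)$. These zeros form a compact set, on which the left hand side is $\Lambda|\vartheta\cdot\p_\zeta a|^2+O(1)$. If $\vartheta\cdot\p_\zeta a$ vanished at a zero $\xi+i\vartheta$, we would have $a(z_0,\xi+t\vartheta)=a(z_0,\vartheta)(t-i)^2$. The argument of this function varies by $2\pi$ as $t$ runs over $\R$, contrary to the assumption. So the condition holds for large $\Lambda$.

Apply the estimate to the derivatives of $u$ of order at most $k$. The commutators contribute $O(\tau^{-1/2})\|e^{\tau\Phi}u\|_{k+2,\tau}$ and can be absorbed. This gives $\|e^{\tau\Phi}u\|_{k+2,\tau}\le C\tau^{1/2}\|e^{\tau\Phi}A_lu\|_{k,\tau}$, and the general case follows by iteration.
\end{proof}

The hypothesis holds for $-\Delta_g$, and for symbols $|\xi|^2-\omega|\eta|^2$ with a complex number $\omega\notin[0,\infty)$. When $N=m$, a perturbation of order $r<3m/2$ with bounded coefficients can be absorbed by \eqref{eq_lower}. Taking all $A_l=-\Delta_{g_i}$, we obtain in the usual way the classical weak unique continuation property for $H_i-\lambda$, cf.\ \cite{Pro}. In particular, an eigenfunction $\varphi$ with $T_i\varphi=0$ vanishes identically, since it extends by zero across $\Gamma$ as a solution of class $H^{2m}$.

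\subsection{Recovery of the missing data}

We equip $\Gamma$ with a smooth positive density dominated by both surface measures. Then $T_i:\D_i\to L^2(\Gamma)^m$ is bounded.

\begin{prop}\label{prop_U}
There is a unitary operator $U:L^2(M_1)\to L^2(M_2)$ such that $U\D_1=\D_2$, and $H_2U=UH_1$ and $T_2U=T_1$ on $\D_1$.
\end{prop}

\begin{proof}
Let $\alpha,\beta\in L^2(\Gamma)^m$ have disjoint compact supports, and set
\[
F_i(\lambda)=\sum_k\frac{c_{k,i}}{(\lambda_{k,i}-\lambda)^2},\qquad c_{k,i}=(\alpha,T_i\varphi_{k,i})(T_i\varphi_{k,i},\beta).
\]
Since $T_iH_i^{-1}$ is bounded, $\sum_k|c_{k,i}|\lambda_{k,i}^{-2}<\infty$. Moreover, $F_i(-\mu)=(G_i^*\alpha,G_i^*\beta)$, where the operators $G_i=T_i(H_i+\mu)^{-1}$ are uniformly bounded.

Let $Y\subset M_i$ be closed and disjoint from $\supp\alpha$. Apply Proposition \ref{prop_res} with a weight which vanishes near $\supp\alpha$ and is at most $-b<0$ on $Y$. We get $|(\alpha,G_iu)|\le Ce^{-b\tau}\|u\|$ for $u\in L^2(Y)$, that is, $\|1_YG_i^*\alpha\|\le Ce^{-b\tau}$. The same holds for $\beta$, and $M_i$ is the union of two closed sets, one disjoint from $\supp\alpha$ and the other from $\supp\beta$. Hence
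\begin{equation}\label{eq_decay}
|F_i(-\mu)|\le C\exp(-c\mu^{1/2m}),\qquad\mu\to+\infty,\qquad c>0.
\end{equation}

In $F=F_1-F_2$ only the terms with $k\in E$ remain. Let
\[
B(\lambda)=\prod_{i=1}^2\prod_{k\in E}(1-\lambda/\lambda_{k,i}).
\]
By \eqref{eq_weyl}, the number of zeros of $B$ in $[0,t]$ is $o(t^{1/2m})$, so that $\log B(-t)=o(t^{1/2m})$ as $t\to+\infty$. The function $B^2F$ is entire, and termwise estimation gives $|(B^2F)(\lambda)|\le CB(-|\lambda|)^2$. Therefore $z\mapsto(B^2F)(-z^2)$ has exponential type zero. By \eqref{eq_decay} it tends to zero along the real axis, so it vanishes by the Phragm\'en--Lindel\"of principle. Thus $F_1=F_2$.

Let $T_{i,\lambda}$ be the restriction of $T_i$ to $\ker(H_i-\lambda)$. Comparing the poles of $F_1$ and $F_2$, we see that the $L^2$ kernels of the finite rank operators $T_{1,\lambda}T_{1,\lambda}^*$ and $T_{2,\lambda}T_{2,\lambda}^*$ agree off the diagonal of $\Gamma\times\Gamma$. The diagonal is a null set because $n\ge2$, so the two operators are equal. As the $T_{i,\lambda}$ are injective, the map $U_\lambda:T_{1,\lambda}^*\alpha\mapsto T_{2,\lambda}^*\alpha$ is unitary from $\ker(H_1-\lambda)$ onto $\ker(H_2-\lambda)$, and $T_{2,\lambda}U_\lambda=T_{1,\lambda}$. We let $U$ be the direct sum of the $U_\lambda$.
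\end{proof}

\subsection{The support of the intertwining operator}

Let $S$ be the set of all $(x,y)\in M_2\times M_1$ such that $1_{V_2}U1_{V_1}\ne0$ for all neighborhoods $V_2$ of $x$ and $V_1$ of $y$. This set is compact, and $1_XU1_Y=0$ whenever $\overline X\times\overline Y$ does not meet $S$. Since $U^*$ has the same properties as $U$, every statement below also holds with the two manifolds interchanged. We shall use twice that
\begin{equation}\label{eq_strong}
R_i^J\to1\quad\text{strongly as }\tau\to\infty,\quad\text{if }J=O(\tau).
\end{equation}
This holds because $\|R_i\|\le1$ and $(1+\lambda_{k,i}/\mu)^{-J}\to1$ for each $k$.

The next proposition is the main step.

\begin{prop}\label{prop_normal}
Let $z_0\in S\cap(M_2^\circ\times M_1^\circ)$, and let $\rho$ be smooth and real near $z_0$. If $\rho|_S$ has a local maximum at $z_0$, then $|d_x\rho|_{g_2}=|d_y\rho|_{g_1}$ at $z_0$.
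\end{prop}

\begin{proof}
\emph{Step 1. Regularized kernels.} For $j\ge n$, the operator $R_2^jU=UR_1^j$ is Hilbert--Schmidt by \eqref{eq_weyl}. Let $K_j(x,y)$ be its kernel. With a bar denoting the complex conjugate operator, we have for $j>n$
\[
K_j=R_{2,x}K_{j-1}=\overline R_{1,y}K_{j-1},\qquad H_{2,x}K_j=\mu(K_{j-1}-K_j)=\overline H_{1,y}K_j .
\]
Hence
\begin{equation}\label{eq_ultra}
LK_j=(\overline Q_{1,y}-Q_{2,x})K_j,\qquad L=(-\Delta_x)^m-(-\Delta_y)^m .
\end{equation}
On $M_2\times M_1$ we define $\|\cdot\|_{k,\tau}$ using only pure $x$-derivatives and pure $y$-derivatives. For functions supported in a fixed compact subset of the interior, this is equivalent to the usual norm. Let $\Theta\in C^\infty(M_2\times M_1)$ be real with $|d\Theta|\le1$. Proposition \ref{prop_res}, applied in each variable with the other as a parameter, gives for $j>n$
\begin{equation}\label{eq_step}
\|e^{\tau\Theta}K_j\|\le2\|e^{\tau\Theta}K_{j-1}\|,\qquad
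\|e^{\tau\Theta}K_j\|_{2m,\tau}\le C\tau^{2m}\|e^{\tau\Theta}K_{j-1}\|,
\end{equation}
with $C$ independent of $\Theta$ and $j$. We claim also that
\begin{equation}\label{eq_initial}
\limsup_{\tau\to\infty}\tau^{-1}\log\|e^{\tau\Theta}K_n\|\le\max_S\Theta .
\end{equation}
Indeed, partition $M_2$ and $M_1$ into finitely many Borel sets $X_a$ and $Y_b$ of diameter at most $\varepsilon$, and put $\phi_b=\Theta(\cdot,y_b)$ for some $y_b\in Y_b$. The operator $e^{\tau\phi_b}R_2e^{-\tau\phi_b}$ has norm $O(\tau^{2m})$ from $L^2$ to $H^{2m}$, hence also in the Schatten class of order $2n$. Its $n$-th power thus has Hilbert--Schmidt norm $O(\tau^{2mn})$, and
\[
\|e^{\tau\Theta}K_n\|_{L^2(M_2\times Y_b)}\le C\tau^{2mn}e^{\varepsilon\tau}\sum_a\|e^{\tau\phi_b}1_{X_a}U1_{Y_b}\|_{L^2\to L^2}.
\]
In each non-zero term, $\phi_b\le\max_S\Theta+2\varepsilon$ on $X_a$. This proves \eqref{eq_initial}.

\emph{Step 2. A Carleman estimate with a remainder.} Suppose that $|d_x\rho|\ne|d_y\rho|$ at $z_0$. Subtract $\rho(z_0)+|z-z_0|^2$ from $\rho$ in a chart, glue the result to the constant $-1$ away from $z_0$, and multiply by a small positive number. We may then assume that
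\[
\rho\in C^\infty(M_2\times M_1),\quad\rho(z_0)=0,\quad\rho<0\text{ on }S\setminus\{z_0\},\quad|d\rho|\le1/4 .
\]
Let $\Phi=h_\Lambda(\rho)$, so that $|d\Phi|\le1/2$ for every $\Lambda$. From now on, $c$ and $C$ are independent of $\Lambda$, while $C_\Lambda$ may depend on it.

The operator $\Box=\Delta_x-\Delta_y$ is the Laplace--Beltrami operator of the indefinite metric $G=g_2\oplus(-g_1)$. Taking gradients and Hessians with respect to $G$, we have $e^{\tau\Phi}\Box e^{-\tau\Phi}=B_++B_-$, where
\[
B_+=\Box+\tau^2G(\nabla\Phi,\nabla\Phi),\qquad B_-=-\tau(2\nabla\Phi+\Box\Phi)
\]
are symmetric and antisymmetric, respectively. Let $u\in C_0^\infty(V)$, where $V$ is a small neighborhood of $z_0$, and let $v=e^{\tau\Phi}u$. Then
\begin{align*}
\|e^{\tau\Phi}\Box u\|^2&\ge([B_+,B_-]v,v)\\
&=\int\Big(4\tau\Hess\Phi(\nabla v,\nabla\overline v)+4\tau^3\Hess\Phi(\nabla\Phi,\nabla\Phi)|v|^2-\tau(\Box^2\Phi)|v|^2\Big).
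\end{align*}
Here $\Hess\Phi=h_\Lambda'\Hess\rho+h_\Lambda''\,d\rho\otimes d\rho$. If $V$ is small, depending on $\Lambda$, then $h'_\Lambda\ge1/2$, $h''_\Lambda\ge\Lambda/2$ and $|G(\nabla\rho,\nabla\rho)|\ge c>0$ on $V$. The part of the integrand containing $h_\Lambda''$ is
\[
4\tau h_\Lambda''|G(\nabla\rho,\nabla v)|^2+4\tau^3h_\Lambda''(h_\Lambda')^2G(\nabla\rho,\nabla\rho)^2|v|^2\ge c\Lambda\tau^3|v|^2 .
\]
For large $\tau$, it follows that
\begin{equation}\label{eq_box}
\|e^{\tau\Phi}\Box u\|^2\ge c\Lambda\tau^3\|v\|^2-C\tau\|v\|_{1,\tau}^2 .
\end{equation}
Now $L=\prod_{\omega^m=1}(-\Delta_x+\omega\Delta_y)$. The factor with $\omega=1$ is $-\Box$, and Proposition \ref{prop_carl} applies to the other $m-1$ factors. For large $\Lambda$ and small $V$ it gives $\|e^{\tau\Phi}\Box u\|\le C_\Lambda\tau^{-3(m-1)/2}\|e^{\tau\Phi}Lu\|$. Together with \eqref{eq_box}, this yields
\begin{equation}\label{eq_L}
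\|e^{\tau\Phi}u\|\le C_\Lambda\tau^{-3m/2}\|e^{\tau\Phi}Lu\|+C\Lambda^{-1/2}\tau^{-1}\|e^{\tau\Phi}u\|_{1,\tau}.
\end{equation}
By density, \eqref{eq_L} holds for all $u\in H^{2m}$ with compact support in $V$.

\emph{Step 3. Iteration.} Let $\chi\in C_0^\infty(V;[0,1])$ equal $1$ on an open neighborhood $V'$ of $z_0$. Subtracting from $\Phi$ a small non-negative function in $C_0^\infty(V')$ which is positive at $z_0$, we obtain $\Psi$ such that
\[
|d\Psi|\le1,\qquad\Psi=\Phi\text{ outside }V',\qquad\max_S\Psi=-2b<0 .
\]
Set $N_j=\|e^{\tau\Phi}K_j\|$ and $N_j'=\|e^{\tau\Psi}K_j\|$. By \eqref{eq_lower}, \eqref{eq_ultra} and \eqref{eq_step}, we have for $j>n$ and large $\tau$
\begin{gather*}
\|e^{\tau\Phi}\chi K_j\|_{1,\tau}\le C\tau N_{j-1},\qquad\|e^{\tau\Phi}\chi LK_j\|\le C_\Lambda\tau^rN_{j-1},\\
\|e^{\tau\Phi}[L,\chi]K_j\|\le C_\Lambda\tau^{2m}N'_{j-1},\qquad\|e^{\tau\Phi}(1-\chi)K_j\|\le2N'_{j-1}.
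\end{gather*}
In the first bound, the derivatives of $\chi$ are absorbed by $\tau$. In the last two, we used that $\Phi=\Psi$ outside $V'$. Now \eqref{eq_L} with $u=\chi K_j$ gives
\[
N_j\le\big(C\Lambda^{-1/2}+C_\Lambda\tau^{r-3m/2}\big)N_{j-1}+C_\Lambda\tau^{m/2}N'_{j-1}.
\]
Fix $\Lambda$ so large that $C\Lambda^{-1/2}\le1/4$. By \eqref{eq_order}, for all $\tau$ above a threshold independent of $j$,
\[
N_j\le\tfrac12N_{j-1}+\tau^{2m}N'_{j-1},\qquad N_j'\le2N'_{j-1}.
\]
By \eqref{eq_initial}, $N_n\le e^{o(\tau)}$ and $N'_n\le e^{-b\tau}$. For $J=\lfloor b\tau/2\rfloor$ we conclude that
\[
N_J\le2^{n-J}N_n+\tau^{2m}2^JN'_n\le e^{-b\tau/4}.
\]
Thus $K_J\to0$ in $L^2(V_2\times V_1)$, where $V_2\times V_1$ is a neighborhood of $z_0$ on which $\Phi>-b/8$. By \eqref{eq_strong}, $1_{V_2}U1_{V_1}=0$. This contradicts $z_0\in S$.
\end{proof}

\begin{prop}\label{prop_bdry}
Let $p\in\Gamma$, and let $Y\subset M_1$ be a closed set not containing $p$. Then $1_VU1_Y=0$ for some neighborhood $V$ of $p$ in $M_2$. In particular, if $(x,y)\in S$ and one of $x,y$ belongs to $\Gamma$, then $x=y$.
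\end{prop}

\begin{proof}
Choose a real $\phi\in C^\infty(M_1)$ with $|d\phi|\le1$, such that $\phi=0$ near $p$ and $\phi\le-b<0$ on $Y$. Define $C_1$ by $3\mu=(C_1\tau)^{2m}$. Using boundary normal coordinates, identify neighborhoods of $p$ in $M_1$ and $M_2$ with $B=\{x\in\R^n:|x|<\delta,\ x_n\ge0\}$. We take $\delta$ so small that $B\cap\{x_n=0\}\subset\Gamma$, $\phi=0$ on $B$, and $C_1\delta\le b/16$.

Let $f\in L^2(Y)$ with $\|f\|=1$, and let $J=\lceil b\tau/4\rceil+1$. For $|s|<\delta$, set
\[
w_1(\cdot,s)=\sum_{l=0}^{J-1}c_l(s)H_1^lR_1^Jf,\qquad c_l(s)=\frac{(-1)^l(is)^{2ml}}{(2ml)!},\qquad w_2=Uw_1 .
\]
Since $H_1R_1=\mu(1-R_1)$, Proposition \ref{prop_res} gives
\[
\|e^{\tau\phi}H_1^lR_1^Jf\|_{2m,\tau}\le C\tau^{2m}(3\mu)^l2^Je^{-b\tau},\qquad l<J.
\]
Also, $\sum_l|\p_s^kc_l(s)|(3\mu)^l\le(C_1\tau)^ke^{C_1\tau|s|}$. For $w_2$ we use the unweighted bounds $\|R_2\|\le1$ and $\|H_2R_2\|\le\mu$. On $B\times(-\delta,\delta)$ we obtain
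\[
\|w_1\|_{H^{2m}}\le C\tau^{4m}2^Je^{(C_1\delta-b)\tau}\le e^{-b\tau/2},\qquad
\|w_2\|_{H^{2m}}\le C\tau^{4m}e^{C_1\delta\tau}\le e^{b\tau}.
\]
As $D_s^{2m}c_l=-c_{l-1}$, we have $(D_s^{2m}+H_2)w_2=c_{J-1}(s)H_2^JR_2^JUf$. With $k=2m(J-1)\ge b\tau/2$, the $L^2$ norm of this function is at most
\[
C\mu\frac{(C_1\tau\delta)^k}{k!}\le C\mu(e/8)^k\le C\mu e^{-b\tau/2}.
\]

The functions $w_1$ and $w_2$ have the same normal derivatives on $\Gamma$ up to order $2m-1$, because $T_2U=T_1$. Hence $w=w_2-w_1$, extended by zero to $x_n<0$, belongs to $H^{2m}$ on $\{|x|<\delta,\ |s|<\delta\}$. Extend $g_2$ smoothly, and the coefficients of $Q_2$ by zero. With $H_2$ now denoting the differential expression,
\[
\|(D_s^{2m}+H_2)w\|\le Ce^{-b\tau/3},\qquad\|w\|_{H^{2m}}\le Ce^{b\tau}.
\]
Apply Proposition \ref{prop_carl} at the origin, with $\rho=-x_n-|x'|^2-s^2$, to
\[
D_s^{2m}+(-\Delta_{g_2})^m=\prod_{\omega^m=-1}(-\Delta_{g_2}-\omega D_s^2),
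\]
and absorb $Q_2$. Let $\chi$ be a cut-off with small support, equal to $1$ near the origin. On $\{x_n\ge0\}$ we have $\Phi\le0$, and $\Phi\le-c<0$ on the part of $\supp d\chi$ in this half-space. With the Carleman parameter $\tau'=2b\tau/c$, we get
\[
\|e^{\tau'\Phi}\chi w\|_{2m,\tau'}\le C\tau^{m/2}\big(e^{-b\tau/3}+e^{b\tau-c\tau'}\big)\le C\tau^{m/2}e^{-b\tau/3}.
\]
So $w\to0$ in $H^1$ on a neighborhood of the origin on which $\chi=1$ and $\Phi>-c/24$. This neighborhood does not depend on $f$. Taking the trace at $s=0$, we see that $R_2^JUf-R_1^Jf\to0$ in $L^2$ near $p$. Since $f=0$ there, \eqref{eq_strong} shows that $Uf=0$ in a fixed neighborhood of $p$.
\end{proof}

\subsection{Construction of the isometry}

Let $d_i$ be the distance on $M_i$. We first show that paths in $M_2$ can be followed within $S$.

\begin{prop}\label{prop_lift}
Let $c:[0,\ell]\to M_2$ be a unit speed path with $c([0,\ell))\subset M_2^\circ$. Let $(c(0),y_0)\in S$ and $d_1(y_0,\p M_1)\ge\ell$. Then for every $t\in[0,\ell]$ there is $y$ such that $(c(t),y)\in S$ and $d_1(y,y_0)\le t$.
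\end{prop}

\begin{proof}
The set of $t$ with this property is closed and contains $0$, and for $t<\ell$ the corresponding point of $S$ is interior. It therefore suffices to prove a local statement: if $(x_0,y_0)\in S$ is interior and $t=d_2(x_0,x_1)$ is small, then $(x_1,y)\in S$ for some $y$ with $d_1(y,y_0)\le t$. For small $\varepsilon>0$, minimize
\[
F(x,y)=(1+\varepsilon)d_2(x,x_1)+\big(d_1(y,y_0)^2+\varepsilon^2\big)^{1/2}
\]
over $S$. The minimum is at most $(1+\varepsilon)t+\varepsilon$, so it is attained at a point $(x,y)$ close to $(x_0,y_0)$. If $x\ne x_1$, then $F$ is smooth near this point and $|d_xF|=1+\varepsilon>|d_yF|$, contradicting Proposition \ref{prop_normal}. Hence $x=x_1$ and $d_1(y,y_0)\le(1+\varepsilon)t+\varepsilon$. Let $\varepsilon\to0$.
\end{proof}

\begin{prop}\label{prop_local}
Let $\psi:V_2\to V_1$ be a diffeomorphism between connected coordinate patches $V_i\subset M_i^\circ$. Assume that $S\cap(V_2\times V_1)$ lies in the graph of $\psi$ and that $1_{V_2}U1_{V_1}\ne0$. Then $\psi$ is an isometry, and there is a constant $a\neq 0$ such that $Uu=a\,u\circ\psi$ on $V_2$ for all $u\in L^2(V_1)$.
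\end{prop}

\begin{proof}
Identify $V_1$ and $V_2$ with a single set $V$ by means of $\psi$, and let $U_0=1_VU1_V$. Then $1_XU_01_Y=0$ for disjoint compact sets $X,Y\subset V$, hence for disjoint measurable sets. Thus $U_0$ commutes with multiplication by indicator functions, and is the multiplication by a function $a$. Since $U\D_1=\D_2$ and $H_2U=UH_1$, we have $a\in H^{2m}_{\mathrm{loc}}(V)$ and
\[
H_2(au)=aH_1u,\qquad u\in C_0^\infty(V).
\]
Let $\sigma_i=|\xi|_{g_i}^{2m}$ and $\sigma_i'$ be the parts of degrees $2m$ and $2m-1$ of the full symbol of $H_i$. They are smooth, because $r\le2m-2$. Comparing the coefficients of these two orders, we get
\[
a(\sigma_2-\sigma_1)=0,\qquad\p_\xi\sigma_2\cdot Da=a(\sigma_1'-\sigma_2').
\]
The vectors $\p_\xi\sigma_2$ span $\R^n$, so the second relation gives $da=a\beta$ with a smooth one-form $\beta$. Hence $a$ is smooth, and being non-zero, it vanishes nowhere. The first relation now gives $g_1=g_2$. Then $\sigma_1'=\sigma_2'$ and $da=0$.
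\end{proof}

Call an isometry $\psi:V_2\to V_1$ between open sets $V_i\subset M_i^\circ$ \emph{admissible} if $Uu=1_{V_2}(u\circ\psi)$ for all $u\in L^2(V_1)$. As $U$ is unitary, the map in Proposition \ref{prop_local} is admissible when $a=1$. Unitarity also implies that for an admissible $\psi$, we have $Uu=u\circ\psi$ on $V_2$ for all $u\in L^2(M_1)$, and
\begin{equation}\label{eq_graph}
(x,y)\in S\ \text{ and }\ (x\in V_2\text{ or }y\in V_1)\quad\Longrightarrow\quad y=\psi(x).
\end{equation}
Admissible maps agree on overlaps, and so do their inverses. They therefore combine into an injective local isometry $\psi:O\to M_1^\circ$, defined on an open set $O\subset M_2^\circ$. We shall prove that $O=M_2^\circ$.

\emph{The set $O$ is not empty.} Let $p\in\Gamma$, and let $V_i=\{|x'|<\delta,\ 0<x_n<\delta\}\subset M_i^\circ$ in boundary normal coordinates at $p$, with $\delta$ small. Let $(x,y)\in S\cap(V_2\times V_1)$, and assume by symmetry that $x_n\le y_n$. Apply Proposition \ref{prop_lift} to the normal geodesic from $x$ to $x'\in\Gamma$. We get $(x',y_*)\in S$ with $d_1(y,y_*)\le x_n$, and $y_*=x'$ by Proposition \ref{prop_bdry}. So
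\[
d_1(y,x')\le x_n\le y_n=d_1(y,\p M_1),
\]
which forces $y'=x'$ and $y_n=x_n$. Thus $S\cap(V_2\times V_1)$ lies in the graph of the map $\psi_p$ identifying the coordinates. By Proposition \ref{prop_bdry}, $1_VU=1_VU1_{V_1}$ for a smaller neighborhood $V$ of $p$, and this operator is non-zero as $U$ is onto. Proposition \ref{prop_local} shows that $Uu=a\,u\circ\psi_p$ on $V$ for all $u$. Taking $u\in\D_1$ equal to $x_n^m$ near $p$ and using $T_2U=T_1$, we find $a=1$. Hence $\psi_p$ is admissible.

\emph{Interior points do not correspond to boundary points.} We claim that the eigenfunctions of $H_i$ are continuous on $M_i$ and have no common zero in $M_i^\circ$. The $L^s$ regularity theory for the Dirichlet problem for $(-\Delta_{g_i})^m$, see \cite{ADN}, and a bootstrap argument show that $H_i$ maps $\D_{i,s}=\D_i\cap W^{2m,s}$ isomorphically onto $L^s$ for $2\le s<\infty$. Fix $s>n$. By Sobolev's embedding, $\D(H_i^N)\subset\D_{i,s}\subset C(M_i)$ continuously for large $N$. Since $\D_{i,s}$ is dense in $L^s$, induction shows that $H_i^{-N}L^s$ is dense in $\D_{i,s}$. As eigenfunction expansions converge in $\D(H_i^N)$, the eigenfunctions span a dense subspace of $\D_{i,s}\supset C_0^\infty(M_i^\circ)$. The claim follows.

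Now let $x_l\in O$ converge to $x_*\in M_2^\circ$. Passing to a subsequence, we may assume that $\psi(x_l)\to y_*\in M_1$. By continuity, $\varphi_{k,1}(y_*)=(U\varphi_{k,1})(x_*)$ for all $k$. These numbers are not all zero, so $y_*\in M_1^\circ$.

\emph{The set $O$ is closed in $M_2^\circ$.} Let $x_*,y_*$ be as above. Choose $\delta$ so small that the balls of radius $4\delta$ centered near $x_*$ and $y_*$ are interior normal neighborhoods. Let $x_0=x_l$ and $y_0=\psi(x_l)$ with $l$ large, so that $x_*\in V_2:=B(x_0,\delta)$. Let $V_1=B(y_0,\delta)$ and
\[
\tilde\psi=\exp_{y_0}\circ\,d\psi(x_0)\circ\exp_{x_0}^{-1}:V_2\to V_1 .
\]
This diffeomorphism agrees with $\psi$ near $x_0$. Let $(x,y)\in S\cap(V_2\times V_1)$, and assume by symmetry that $\ell=d_2(x,x_0)\le d_1(y,y_0)$. If $\ell=0$, then $y=y_0$ by \eqref{eq_graph}. Otherwise, let $c$ be the geodesic from $x$ to $x_0$ and let $\varepsilon>0$ be small. By Proposition \ref{prop_lift} and \eqref{eq_graph}, the point $y_\varepsilon=\psi(c(\ell-\varepsilon))$ satisfies $d_1(y,y_\varepsilon)\le\ell-\varepsilon$. Also $d_1(y_\varepsilon,y_0)=\varepsilon$. Hence $d_1(y,y_0)=\ell$, and $y_\varepsilon$ lies on the minimizing geodesic from $y_0$ to $y$. This means that $y=\tilde\psi(x)$. Proposition \ref{prop_local} thus applies to $\tilde\psi$, and $a=1$ because $\tilde\psi$ is admissible near $x_0$. So $x_*\in O$.

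By connectedness $O=M_2^\circ$, and by symmetry $\psi(O)=M_1^\circ$. The isometry $\psi:M_2^\circ\to M_1^\circ$ extends to the metric completions. It preserves the distance to the boundary and the gradient flow of this distance, so it is smooth up to the boundary. It agrees with $\psi_p$ near each $p\in\Gamma$, and is therefore the identity on $\Gamma$. Finally, $Uu=u\circ\psi$, and $H_2U=UH_1$ gives $Q_2(u\circ\psi)=(Q_1u)\circ\psi$. Theorem \ref{thm_2} is proved.

\section{Applications}

\subsection{The polyharmonic operator on a domain}

An isometry of a connected Euclidean domain is the restriction of a rigid motion. If it fixes an open part of the boundary pointwise, then it also fixes the inner normals there, and so it is the identity. Theorem \ref{thm_2} therefore gives the following local form of \cite[Theorem 2.2]{KP}.

\begin{cor}
Let $\Omega\subset\R^n$ be a bounded smooth domain, let $\Gamma\subset\p\Omega$ be open and non-empty, and let $q_1,q_2\in L^\infty(\Omega)$ be real-valued. Let $\varphi_{k,i}$ be orthonormal bases of Dirichlet eigenfunctions of $(-\Delta)^m+q_i$, with eigenvalues $\lambda_{k,i}$. Assume that
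\[
\lambda_{k,1}=\lambda_{k,2},\qquad\tilde\gamma\varphi_{k,1}|_\Gamma=\tilde\gamma\varphi_{k,2}|_\Gamma
\]
for all but $o(N^{1/n})$ of the indices $k\le N$, as $N\to\infty$. Then $q_1=q_2$.
\end{cor}

The same holds with the $q_i$ replaced by symmetric perturbations $Q_i$ satisfying \eqref{eq_order}. For $\Delta^2$, this includes all such perturbations of order at most two.

\subsection{The Laplace operator on a cylinder}

We use a classical isospectral deformation, see \cite{PT}. On $[0,1]$, let $\phi_j(x)=\sqrt2\sin\pi jx$ and
\[
\vartheta(x)=1+\int_0^x\phi_1^2\,dt,\qquad q=-2(\log\vartheta)''\not\equiv0 .
\]
The Dirichlet eigenvalues of $-\p_x^2+q$ are again $\pi^2j^2$, $j\ge1$. For $j\ge2$, the normalized eigenfunctions are
\[
\phi_j-\frac{\phi_1}{\vartheta}\int_0^x\phi_1\phi_j\,dt,
\]
and they have the same derivatives as $\phi_j$ at both endpoints. Hence, on the flat cylinder $M=[0,1]\times S^1$, the operators $-\Delta$ and $-\Delta+q(x)$ are isospectral. Their data on $\p M$ agree, except for the eigenfunctions with $j=1$, whose eigenvalues are $\pi^2+l^2$, $l\in\mathbb{Z}$. These account for $O(N^{1/2})$ of the first $N$ indices. Thus, for $n=2$ and $m=1$, the condition on $E$ in Theorem \ref{thm_2} is sharp, even when $\Gamma$ is the whole boundary. In particular, the density condition of Theorem \ref{thm_1} does not suffice on general manifolds.

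\end{document}
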